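\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\NN}{\mathcal N}
\newcommand{\cf}{{\rm cf}}
\newcommand{\wn}{\operatorname{int}}
\newcommand{\de}{\,{\rm d}}
\newcommand{\er}{\mathbb R}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Connected Kunen spaces with few operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming $\cf(\NN)=\omega_1$, we construct a connected Corson compact $L$-space $K$, supporting a normal measure $\mu$ with metrizable null sets, such that the operators on $C(K)$ modulo those of separable range form the algebra $L_\infty(\mu)$. A space $C(L)$ is isomorphic to $C(K)$ if and only if $K$ and $L$ are homeomorphic off closed metrizable sets. For each of the two possible Maharam types we obtain $2^{\omega_1}$ such compacta, with pairwise nonisomorphic function spaces.
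\end{abstract}

\maketitle

\section{Introduction}

An $L$-space is a regular hereditarily Lindel\"of space that is not separable. Kunen \cite{Ku81} derived a compact $L$-space from the continuum hypothesis by building a measure together with the topology. It is convenient to have a name for the outcome.

\begin{definition}
A compact space $K$ with a Radon probability measure $\mu$ is a {\em Kunen space} if
\begin{enumerate}[\bf M.1]
\item points are null;
\item nonempty open sets have positive measure;
\item $\mu$ is {\em normal}, that is, Borel sets of positive measure have nonempty interior;
\item null sets are metrizable.
\end{enumerate}
\end{definition}

Kunen and van Mill \cite[Theorem 1.2]{KM95} showed that such spaces exist as soon as the Lebesgue null ideal $\NN$ has cofinality $\omega_1$. Under the same assumption, Plebanek \cite[Theorem 1.2]{Pl20} constructed connected Corson compact Kunen spaces with measures of Maharam type $\omega$ and of type $\omega_1$. For type $\omega_1$ he proved that $C(K)$ is not isomorphic to any $C(L)$ with $L$ zero-dimensional \cite[Theorem 4.3]{Pl20}, and he left the case of type $\omega$ open.

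We show that Plebanek's construction can be arranged so that one can describe the operators on $C(K)$, up to those of separable range, and all the compacta $L$ with $C(L)$ isomorphic to $C(K)$.

\begin{theorem}\label{main}
Assume $\cf(\NN)=\omega_1$ and let $\kappa\in\{\omega,\omega_1\}$. There is a Kunen space $(K,\mu)$, with $\mu$ of Maharam type $\kappa$, having the following properties.
\begin{enumerate}[(i)]
\item $K$ is a connected Corson compact $L$-space.
\item For every operator $T$ on $C(K)$ there is a unique $g\in L_\infty(\mu)$ such that $f\mapsto Tf-gf$ has separable range in $L_\infty(\mu)$. The map $T\mapsto g$ is a continuous algebra homomorphism onto $L_\infty(\mu)$, whose kernel consists of the operators of separable range.
\item For a compact space $L$, the Banach spaces $C(L)$ and $C(K)$ are isomorphic if and only if $L\sm Y$ is homeomorphic to $K\sm Z$ for some closed metrizable sets $Y\sub L$ and $Z\sub K$.
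\item If $L$ is a zero-dimensional compact space and $C(L)$ embeds isomorphically into $C(K)$, then $L$ is metrizable.
\end{enumerate}
Moreover, there is a family of $2^{\omega_1}$ such spaces in which, for any distinct members $K$ and $K'$, every operator $C(K)\to C(K')$ has separable range.
\end{theorem}

The hypothesis is the weakest possible, because the existence of a Kunen space implies it (Proposition \ref{necessary}). There cannot be fewer operators than in (ii), since on any Kunen space every $g\in L_\infty(\mu)$ comes from an operator (Lemma \ref{mult}). The family is as large as a family of compacta of weight $\omega_1$ can be. Previously, Brandsma and van Mill \cite{BM00} obtained $\omega_1$ nonhomeomorphic versions of Kunen's space under CH, and $2^{\omega_1}$ of them in certain models. The proof of (iv) also applies to the original spaces of \cite{Pl20}, and so it settles the case left open there.

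Nonseparable Banach spaces on which all operators are scalar modulo separable range go back to Shelah \cite{Sh78}; see Koszmider and Laustsen \cite{KL21} for function spaces of this kind over scattered spaces. Koszmider \cite{Ko04} constructed the first spaces $C(K)$ on which all operators are multiplications modulo weakly compact ones. Schlackow \cite{Sc08} and G\l odkowski \cite{Gl22} proved that such a space $C(K)$ comes close to determining $K$. Those results are the models for (ii) and (iii). However, they concern compacta without nontrivial convergent sequences, while a Kunen space is first-countable.

Our assumption does not allow us to list the operators, or even the reals, in $\omega_1$ steps. Instead we choose, right after adding each coordinate, a null set whose points will never be split again. A parametrized category argument shows that this choice eventually defeats every unwanted operator. The spaces are built in Section \ref{sec:con}, their operators are described in Section \ref{sec:op}, and (iii) and (iv) are proved in Section \ref{sec:iso}.

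\section{Preliminaries}

\subsection{Kunen spaces and small sets}
Topological spaces are Hausdorff, Banach spaces are real, operators are bounded, and measures on compacta are Radon. We write $\lambda$ for the Lebesgue measure on $[0,1]$. The Maharam type of an atomless measure $\mu$ is the density of $L_1(\mu)$. A compactum is Corson if it embeds into a product of real lines so that every point has countable support.

Call a topological space {\em small} if it has a countable network. Smallness is preserved by subspaces, countable unions, finite products and continuous images. Small spaces are separable and Lindel\"of, and a compact space is small exactly when it is metrizable.

\begin{lemma}\label{kunen}
Let $(K,\mu)$ be a Kunen space.
\begin{enumerate}[(a)]
\item $\mu(\wn E)=\mu(E)=\mu(\ol E)$ for every Borel set $E$.
\item A subset of $K$ is null iff its closure is metrizable iff it is small.
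\item $K$ is an $L$-space. In particular, its closed subsets are zero sets.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply M.3 to $E\sm\wn E$ and $\ol E\sm E$. By (a) and M.4, null sets have metrizable closures. By (a) and M.1, separable sets are null. This gives (b) and the nonseparability of $K$. Given a family of open sets, countably many of them cover almost all of its union, and what remains is small, hence Lindel\"of.
\end{proof}

\subsection{The cofinality of the null ideal}\label{cof}
Cicho\'n, Kamburelis and Pawlikowski \cite{CKP85} proved that $\cf(\NN)$ is the least size of an order dense subset of the measure algebra of $\lambda$. An atomless probability measure on a metrizable compactum is Borel isomorphic to $\lambda$. So if $\cf(\NN)=\omega_1$, then for every such measure we can find
\begin{enumerate}[--]
\item Borel null sets $N_\xi$, $\xi<\omega_1$, such that each null set lies in some $N_\xi$;
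\item closed non-null sets $H_\xi$, $\xi<\omega_1$, such that each closed non-null set contains some $H_\xi$.
\end{enumerate}

The following converse is only a combination of known facts; compare \cite[Theorem 1.2]{KM95}.

\begin{proposition}\label{necessary}
If a hereditarily Lindel\"of compactum $K$ carries a normal probability measure $\mu$ vanishing on points, then $\cf(\NN)=\omega_1$.
\end{proposition}

\begin{proof}
We first recall why $K$ has density at most $\omega_1$, a result of \v Sapirovski\u\i. Choose increasing countable sets $Q_\alpha$ and continuous functions $h_\alpha\ge0$ with $h_\alpha^{-1}(0)=\ol{Q_\alpha}$, for $\alpha<\omega_1$, so that $Q_{\alpha+1}$ meets every nonempty finite intersection of sets $\{h_\beta\ge1/n\}$ with $\beta\le\alpha$. The set $Y=\bigcup_\alpha\ol{Q_\alpha}$ is closed by first countability. If there were $x\notin Y$, we could pick $n_\alpha$ with $h_\alpha(x)\ge 1/n_\alpha$, and the compact sets $Y\cap\{h_\alpha\ge1/n_\alpha\}$ would form a centred family with empty intersection. So $Y=K$.

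Hence $K$ has a $\pi$-base of size at most $\omega_1$. By normality, its members contained in the support of $\mu$ are order dense in the measure algebra of $\mu$. That algebra is atomless, so it contains the measure algebra of $\lambda$ as a complete subalgebra. Taking upper envelopes we get a dense subset of the latter of size at most $\omega_1$, and \cite{CKP85} applies.
\end{proof}

Call a set $O\sub P\times X$ {\em generic} if it is $G_\delta$ and the section $\{x:(p,x)\in O\}$ is dense in $X$ for every $p\in P$. For Polish $X$, countable intersections of generic sets are generic.

\begin{lemma}\label{generic}
Assume $\cf(\NN)=\omega_1$. Let $P$ be a metrizable compactum and $X$ a Polish space, both nonempty. There are maps $\Phi_\eta:P\to X$, $\eta<\omega_1$, such that every generic subset of $P\times X$ contains the graph of some $\Phi_\eta$.
\end{lemma}

\begin{proof}
Fix a continuous surjection $e:2^\omega\to P$ and any right inverse $s$ of $e$. Since ${\rm non}(\mathcal M)\le\cf(\NN)$ (see \cite{BJ95}), the Polish space $C(2^\omega,X)$ has a nonmeager subset $\{\theta_\eta:\eta<\omega_1\}$. Put $\Phi_\eta=\theta_\eta\circ s$.

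For $O\sub P\times X$, let $O'$ be the set of $\theta\in C(2^\omega,X)$ such that $(e(z),\theta(z))\in O$ for all $z$. Suppose that $O$ is open and generic. Then $O'$ is open, by compactness. It is also dense. Indeed, given $\theta$ and $\eps>0$, choose for each $z$ a point $a_z$ at distance less than $\eps$ from $\theta(z)$ with $(e(z),a_z)\in O$. The same point $a_z$ works on a clopen neighbourhood of $z$, so a finite clopen partition yields a locally constant member of $O'$ within $\eps$ of $\theta$.

Thus $O'$ is comeager for every generic $O$. If $\theta_\eta\in O'$ then $O$ contains the graph of $\Phi_\eta$.
\end{proof}

\subsection{Operators and kernels}\label{ker}
For an open subset $U$ of a compactum $K$, let $C_0(U)$ consist of those $f\in C(K)$ that vanish off $U$. The spaces $M(K)=C(K)^*$ and $M(U)=C_0(U)^*$ carry their weak$^*$ topologies. Note that $M(Z)$ is small if $Z$ is a metrizable compactum.

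Every closed metrizable $Z\sub K$ admits an extension operator $C(Z)\to C(K)$: embed $Z$ into the Hilbert cube, extend the embedding to a continuous map on $K$, and use the Borsuk--Dugundji theorem in the cube. Writing $\simeq$ for isomorphism, we thus have
\begin{equation}\label{split}
C(K)\simeq C_0(K\sm Z)\oplus C(Z).
\end{equation}

\begin{lemma}\label{range}
An operator $T:X\to C(D)$, where $D$ is compact, has separable range if and only if the set $M=\{T^*\delta_x:x\in D\}$ is small in the weak$^*$ topology.
\end{lemma}

\begin{proof}
The set $M$ is compact and $T$ factors through $C(M)$, which is separable if $M$ is small. Conversely, if the range is separable then countably many elements of $X$ separate the points of $M$.
\end{proof}

A {\em kernel} in $M(L)$ is a continuous map $x\mapsto\nu_x$ from a compact space into $M(L)$. For open $V\sub L$ the function $x\mapsto|\nu_x|(V)$ is lower semicontinuous. If $L$ is perfectly normal, a monotone class argument shows that $|\nu_x|(E)$ and $\nu_x(E)$ are Borel functions of $x$ for each Borel set $E$.

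We need a variant of \cite[Theorem 6.1]{Pl15}. As in that paper, the atoms of a kernel are followed on sets where its norm is almost constant.

\begin{lemma}\label{cover}
Let $K$ and $L$ be compacta, with $K$ hereditarily Lindel\"of, and let $T:C(L)\to C(K)$ be an isomorphic embedding. Then $L=\bigcup_n\vf_n[D_n]$ for some closed sets $D_n\sub K$ and continuous maps $\vf_n:D_n\to L$. In particular, $L$ is hereditarily Lindel\"of.
\end{lemma}

\begin{proof}
Assume $\|T\|\le1$ and put $\nu_x=T^*\delta_x$. By \cite[Theorem 3.3]{Pl15}, every point of $L$ is an atom of some $\nu_x$. So it suffices to show, for $0<c<1$, that
\[\Gamma_c=\{(x,y)\in K\times L:|\nu_x|(\{y\})\ge c\}\]
is covered by countably many compact graphs of partial maps from $K$ to $L$. As $K$ is hereditarily Lindel\"of, there is a largest open set $W$ such that $\Gamma_c\cap(W\times L)$ has such a cover. Suppose that $D=K\sm W$ is nonempty. Put $\eps=c^2/8$ and
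\[G=\{x\in D:\|\nu_x\|>\sup\nolimits_{z\in D}\|\nu_z\|-\eps\}.\]
This set is nonempty and relatively open in $D$. If a net $x_i$ converges to $x$ in $G$ and $|\nu_{x_i}|\to\sigma$, then
\begin{equation}\label{almost}
\sigma\ge|\nu_x|\quad\mbox{and}\quad\|\sigma\|\le\|\nu_x\|+\eps.
\end{equation}
In particular, the part of $\ol{\Gamma_c\cap(G\times L)}$ lying over $G$ is contained in $\Gamma_{c/2}$.

Let $\Delta$ be the diagonal of $L\times L$ and let $q(x)=(|\nu_x|\otimes|\nu_x|)(\Delta)$, using the Radon product. Put $a=\inf_Gq$ and fix $x\in G$ with $q(x)<a+\eps$.
\medskip

\noindent{\sc Claim.} Each $y\in L$ has a neighbourhood in which $\nu_z$ has at most one atom of size $\ge c/2$, for all $z\in G$ close enough to $x$.
\medskip

Otherwise there are nets $x_i\to x$ in $G$ and $y_i,y_i'\to y$ such that $y_i\ne y_i'$ are atoms of $\nu_{x_i}$ of size at least $c/2$. We may assume that $|\nu_{x_i}|\to\sigma$. For every continuous $w:L\times L\to[0,1]$ equal to $1$ on $\Delta$,
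\[\int w\de(\sigma\otimes\sigma)=\lim_i\int w\de(|\nu_{x_i}|\otimes|\nu_{x_i}|)\ge a+c^2/2.\]
Hence $(\sigma\otimes\sigma)(\Delta)\ge a+4\eps$. But \eqref{almost} gives $(\sigma\otimes\sigma)(\Delta)\le q(x)+2\eps<a+3\eps$. This proves the claim.

By compactness, there are a closed neighbourhood $O\sub G$ of $x$ in $D$ and a finite closed cover $V_1,\dots,V_m$ of $L$ such that each $\Gamma_{c/2}\cap(O\times V_j)$ is a graph. The closure of $\Gamma_c\cap(O\times V_j)$ is then a compact graph. This contradicts the maximality of $W$.
\end{proof}

\section{A family of connected $L$-spaces}\label{sec:con}

From now on we assume $\cf(\NN)=\omega_1$ and fix $\kappa\in\{\omega,\omega_1\}$. Say that $h\in L_\infty(\lambda)$ is {\em visible} at $t\in[0,1]$ if $\inf_J\|1_Jh\|_\infty>0$, where $J$ runs over the neighbourhoods of $t$. The next lemma supplies the null sets mentioned in the introduction.

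\begin{lemma}\label{visible}
Let $P$ be a nonempty metrizable compactum. There are Borel $\lambda$-null sets $Y_\eta(p)$, for $\eta<\omega_1$ and $p\in P$, with the following property. For every weak$^*$ continuous map $p\mapsto h_p$ from $P$ to $L_\infty(\lambda)$ there is $\eta$ such that, whenever $h_p\ne0$, the function $h_p$ is visible at some point of $Y_\eta(p)$.
\end{lemma}

\begin{proof}
For $q\in[0,1]^\omega$ put $I_n(q)=(q_n-2^{-n},q_n+2^{-n})\cap[0,1]$. Take the maps $\Phi_\eta:P\to[0,1]^\omega$ from Lemma \ref{generic} and define the null sets $Y_\eta(p)=\limsup_nI_n(\Phi_\eta(p))$.

Fix a countable base $\mathcal J$ of $[0,1]$. For $J\in\mathcal J$, rational $\eps>0$ and $m\in\omega$, consider the set of those $(p,q)$ for which
\[\|1_Jh_p\|_\infty\le\eps\quad\mbox{or}\quad(\exists n>m)\ \|1_{J\cap I_n(q)}h_p\|_\infty>\eps.\]
The first condition is closed. The second is open, as it is witnessed by an element of $L_1(\lambda)$ with compact support in $J\cap I_n(q)$. If the first fails for $p$, there is $t\in J$ all of whose neighbourhoods meet $J\cap\{|h_p|>\eps\}$ in a non-null set. Then the second holds as soon as $q_n=t$ for one $n>m$. So our set is generic.

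Choose $\eta$ such that the graph of $\Phi_\eta$ lies in all these sets. Let $\|h_p\|_\infty>\eps$, with $\eps>0$ rational, and let $q=\Phi_\eta(p)$. We can choose inductively $J_k\in\mathcal J$ and $n_0<n_1<\dots$ so that $\|1_{J_k}h_p\|_\infty>\eps$ and $\ol{J_{k+1}}\sub J_k\cap I_{n_k}(q)$. The only point of $\bigcap_kJ_k$ is as required.
\end{proof}

For $\kappa=\omega$ we need one more preparation. Let $X=\{v\in L_1(\lambda):0\le v\le1\}$ with the norm topology, and let $X_w$ be the same set with the weak$^*$ topology of $L_\infty(\lambda)$. Then $X$ is Polish and $X_w$ is a metrizable compactum. For $k\in L_1(\lambda)$ and $w\in C[0,1]$,
\begin{equation}\label{joint}
(h,v)\mapsto\int kh\cdot(w\circ v)\de\lambda\quad\mbox{is continuous on }X_w\times X.
\end{equation}
Let $O^*$ be the set of $(p,v)\in X_w^\omega\times X$ such that $\int_{\{v\in J\}}p_i\de\lambda>0$ whenever $p_i\ne0$ and $J\sub(0,1)$ is a nonempty open rational interval. Each such inequality is an open condition, by \eqref{joint}, and can be achieved by changing $v$ on a set of arbitrarily small measure. So $O^*$ is generic. By Lemma \ref{generic} we can fix maps $\Psi_\eta:X_w^\omega\to X$, $\eta<\omega_1$, with graphs in $O^*$, such that every generic set contains one of these graphs.

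We now follow \cite[Construction 3.3]{Pl20}. The new ingredients are the sets $Y_\delta$, the stationary bookkeeping, and the choice of measures when $\kappa=\omega$.

\begin{construction}\label{construction}
Fix pairwise disjoint stationary sets $S(\beta,\xi,\eta)\sub[\beta,\omega_1)$, for $1\le\beta<\omega_1$ and $\xi,\eta<\omega_1$. For $1\le\alpha\le\omega_1$ we define a continuum $K_\alpha\sub[0,1]^\alpha$ with a strictly positive probability measure $\mu_\alpha$. For $\beta<\alpha$ the restriction $z\mapsto z|\beta$ will map $K_\alpha$ onto $K_\beta$ and $\mu_\alpha$ to $\mu_\beta$, so we regard $L_1(\mu_\beta)$ as a subspace of $L_1(\mu_\alpha)$. Start with $K_1=[0,1]$ and $\mu_1=\lambda$. At limit stages take the inverse limit of the spaces and of the measures.

Once $\mu_\beta$ is defined for $\beta<\omega_1$, fix sets $N^\beta_\xi,H^\beta_\xi\sub K_\beta$ as in \ref{cof}. Fix also the sets $Y^\beta_\eta(p)$ given by Lemma \ref{visible} for the unit ball of $L_\infty(\mu_\beta)$ with its weak$^*$ topology. Write $f_\delta(x)=x(\delta)$, and let $\mathbb E_\beta$ be the conditional expectation onto $L_1(\mu_\beta)$. Once $\mu_{\delta+1}$ is defined, form the $\lambda$-null set
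\[Y_\delta=\bigcup\{Y^\beta_\eta(\mathbb E_\beta f_\delta):1\le\beta\le\delta,\ \eta<\delta\}.\]

At step $\alpha$, take the triple with $\alpha\in S(\beta,\xi,\eta)$, or the triple $(1,0,0)$ if there is none. Choose a closed non-null set $F_\alpha\sub K_\alpha$, equal to the support of $\mu_\alpha|F_\alpha$, such that every $z\in F_\alpha$ satisfies
\begin{enumerate}[(1)]
\item $z|\beta\in H^\beta_\xi$;
\item $z|\gamma\notin N^\gamma_\zeta$ for $1\le\gamma\le\alpha$ and $\zeta<\alpha$;
\item $z(0)\notin Y_\delta$ for $1\le\delta<\alpha$.
\end{enumerate}
This is possible, since (2) and (3) exclude only a null set. Define the continuum
\[K_{\alpha+1}=(K_\alpha\times\{0\})\cup(F_\alpha\times[0,1]).\]

If $\kappa=\omega_1$, let $\mu_{\alpha+1}$ be $\mu_\alpha\otimes\lambda$ on $F_\alpha\times[0,1]$ and a copy of $\mu_\alpha$ on $(K_\alpha\sm F_\alpha)\times\{0\}$. This measure is strictly positive.

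If $\kappa=\omega$, we maintain inductively that every coordinate is almost everywhere a Borel function of coordinate $0$, so that $L_1(\mu_\alpha)=L_1(\lambda)$. Take a base $\{V_i:i\in\omega\}$ of $K_\alpha$ with $V_0=K_\alpha$, and put
\[p^\alpha=(1_{F_\alpha\cap V_i})_{i\in\omega}\in X_w^\omega,\qquad v_\alpha=\Psi_\eta(p^\alpha).\]
Let $\mu_{\alpha+1}$ be the image of $\mu_\alpha$ under $z\mapsto(z,1_{F_\alpha}(z)v_\alpha(z(0)))$. As $(p^\alpha,v_\alpha)\in O^*$, the set $(F_\alpha\cap V_i)\times J$ has positive measure whenever $V_i$ meets $F_\alpha$ and $J$ is nonempty and open. Hence $\mu_{\alpha+1}$ is again strictly positive.

Finally, put $\wh K=K_{\omega_1}$ and $\mu=\mu_{\omega_1}$.
\end{construction}

For $1\le\alpha<\omega_1$ let $U_\alpha=\{f_\alpha>0\}$, a nonempty open set. Let $r_\alpha:\wh K\to\wh K$ replace all coordinates $\ge\alpha$ by $0$. Thus $r_\alpha[\wh K]$ is a copy of $K_\alpha$.

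\begin{lemma}\label{basic}
$(\wh K,\mu)$ is a Kunen space, and
\begin{enumerate}[(a)]
\item every null set meets only countably many $U_\alpha$;
\item for every non-null Borel set $E$ there are $\beta,\xi$ such that, for all $\eta$ and all $\alpha\in S(\beta,\xi,\eta)$, we have $U_\alpha\sub\{x:x|\alpha\in F_\alpha\}\sub E$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue as in \cite{Pl20}. Conditions M.1 and M.2 are clear. Every zero set has the form $Z=\{x:x|\beta\in Z'\}$, with $\beta<\omega_1$ and $Z'\sub K_\beta$ closed. If $Z$ is not null then $Z'$ contains some $H^\beta_\xi$. So (b) holds for $Z$ by (1), and $Z$ has nonempty interior. If $Z$ is null then $Z'$ lies in some $N^\beta_\xi$. So, by (2), $Z\sub r_\alpha[\wh K]$ for $\alpha>\max(\beta,\xi)$.

A nowhere dense set lies in a nowhere dense zero set, namely the complement of the union of a maximal (necessarily countable) disjoint family of nonempty cozero sets avoiding it. Such a zero set is null by the above. By regularity this gives M.3, and then (b) follows because every nonempty open set contains a non-null zero set. By M.3 the closure of a null set is null, hence nowhere dense, so it lies in some $r_\alpha[\wh K]$. This gives (a) and M.4.
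\end{proof}

Call $A\sub\omega_1$ {\em rich} if $0\in A$ and all the sets $A\cap S(\beta,\xi,\eta)$ are stationary. The spaces of Theorem \ref{main} will be
\[K^A=\{x|A:x\in\wh K\}\sub[0,1]^A,\qquad A\mbox{ rich}.\]
Note that $K^{\omega_1}=\wh K$. We keep the symbol $\mu$ for the image measure on $K^A$ and regard its $L_1$ space as a subspace of that of $\wh K$. For $\alpha\in A$ we also keep the symbols $f_\alpha$ and $U_\alpha$.

\begin{lemma}\label{quotient}
If $A$ is rich then $(K^A,\mu)$ is a connected Corson compact Kunen space, and $\mu$ has type $\kappa$. Every non-null Borel subset of $K^A$ contains $U_\alpha$ for stationarily many $\alpha\in A$, and every null set meets only countably many $U_\alpha$.
\end{lemma}

\begin{proof}
The last sentence follows from Lemma \ref{basic} by taking preimages. It implies M.3 and, applied to singletons, shows that $K^A$ is Corson. Connectedness, M.2 and M.4 pass from $\wh K$ to its image, and M.1 holds since $0\in A$.

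If $\kappa=\omega$ then $L_1(\mu)=L_1(\lambda)$. If $\kappa=\omega_1$ then, by Fubini's theorem,
\begin{equation}\label{orth}
\int k\cdot\sin(2\pi f_\alpha)\de\mu=0\quad\mbox{for all }k\in L_1(\mu_\alpha).
\end{equation}
So the nonzero functions $\sin(2\pi f_\alpha)$, $\alpha\in A\sm\{0\}$, are pairwise orthogonal. As $K^A$ has weight at most $\omega_1$, the type is $\omega_1$.
\end{proof}

We finish this section with the two consequences of the additional bookkeeping.

\begin{lemma}\label{freeze}
Let $R:L_1(\lambda)\to L_1(\wh K,\mu)$ be an operator. For all sufficiently large $\delta<\omega_1$, either $R^*f_\delta=0$, or $R^*f_\delta$ is visible at a point $t$ such that
\[\{x\in\wh K:x(0)=t\}\sub r_{\delta+1}[\wh K].\]
\end{lemma}

\begin{proof}
The range of $R$ is separable, so it lies in some $L_1(\mu_\beta)$, and then $R^*=R^*\mathbb E_\beta$. Let $\eta$ be given by Lemma \ref{visible} for the map $p\mapsto R^*p$ on the unit ball of $L_\infty(\mu_\beta)$. If $\delta>\max(\beta,\eta)$ and $R^*f_\delta\ne0$, then $R^*f_\delta$ is visible at some $t\in Y_\delta$. Now use condition (3) of the construction.
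\end{proof}

\begin{lemma}\label{square}
Let $A$ be rich and let $U\sub K^A$ be nonempty and open. For $j\in\omega$, let $\Sigma_j\sub M(U)$ be a countable set whose closure contains $\{\delta_x:x\in U\}$. Then there is $f\in C_0(U)$ such that every $\Sigma_j$ contains a measure $\sigma$ with $|\sigma(f^2)-\sigma(f)^2|>1/64$.
\end{lemma}

\begin{proof}
Removing a closed null set from $U$ and restricting the measures, we may assume that they are all absolutely continuous with respect to $\mu$.

If $\kappa=\omega_1$ then, as in \cite[Lemma 4.2]{Pl20}, the hypothesis cannot hold. Indeed, choose $\alpha\in A$ with $U_\alpha\sub U$ so large that all the densities are in $L_1(\mu_\alpha)$. By \eqref{orth}, $\Sigma_0$ annihilates a nonzero element of $C_0(U)$.

Let $\kappa=\omega$, and identify $L_1(\mu)$ with $L_1(\lambda)$. Let $O_j$ be the set of those $(p,v)\in X_w^\omega\times X$ for which
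\[\|1_Up_0\|_\infty\le1/2\quad\mbox{or}\quad(\exists\sigma\in\Sigma_j)\ |\sigma(p_0v^2)-\sigma(p_0v)^2|>1/64.\]
By \eqref{joint}, $O_j$ is $G_\delta$. To see that its sections are dense, fix $p$ with $\|1_Up_0\|_\infty>1/2$ and $v\in X$. The set $U\cap\{p_0>1/2\}$ contains a nonempty open set $V$ of arbitrarily small measure. By the hypothesis, $|\sigma|(V)>1/2$ for some $\sigma\in\Sigma_j$. So the measure $\tau=p_0\sigma$ has constant sign on a Borel set $E\sub V$ with $|\tau(E)|>1/8$. Choose $E'\sub E$ with $\tau(E')=\tau(E)/2$. Let $v',v''$ agree with $v$ off $E$, while $v'=1/2$ and $v''=1_{E'}$ on $E$. Then
\[\tau(v')=\tau(v''),\qquad|\tau((v')^2)-\tau((v'')^2)|=|\tau(E)|/4>1/32.\]
Hence $(p,v')$ or $(p,v'')$ is in $O_j$, and $O_j$ is generic.

Choose $\eta$ such that the graph of $\Psi_\eta$ lies in $\bigcap_jO_j$. Apply Lemma \ref{basic}(b) to the preimage of $U$, and take $\alpha\in A\cap S(\beta,\xi,\eta)$. Then $f_\alpha\in C_0(U)$ and $\|1_Up_0^\alpha\|_\infty=1$. Since $f_\alpha=p^\alpha_0v_\alpha$ and $f_\alpha^2=p_0^\alpha v_\alpha^2$ almost everywhere, $f=f_\alpha$ works.
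\end{proof}

\section{On the operators on $C(K)$}\label{sec:op}

Fix a rich set $A$ and write $K=K^A$. In the next two statements $B\supseteq A$ is a subset of $\omega_1$, $D$ is a closed subset of $K^B$, and $(\nu_x)_{x\in D}$ is a kernel in $M(K)$. Only the cases $B=A$ and $B=\omega_1$ will be used.

\begin{lemma}\label{core}
Suppose that every $\nu_x$ is singular with respect to $\mu$. Then there is a closed null set $Z\sub K$ such that $\nu_x$ is concentrated on $Z\cup\{x|A\}$ for each $x\in\wn D$.
\end{lemma}

\begin{proof}
Composing with the projection $\wh K\to K^B$, we may assume that $D\sub\wh K$. By the Lebesgue decomposition and Lemma \ref{kunen}, there is a closed null set $Z\sub K$ off which the measure $E\mapsto\int_D|\nu_x|(E)\de\mu(x)$ is absolutely continuous.

Suppose that the assertion fails at $x_0\in\wn D$. Then there are an open set $U\sub K$, with closure disjoint from $Z\cup\{x_0|A\}$, and $h\in C_0(U)$ with $\nu_{x_0}(h)>0$. Choose a closed neighbourhood $C\sub D$ of $x_0$ such that $\nu_x(h)>0$ and $x|A\notin U$ for all $x\in C$. By the choice of $Z$, the formula
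\[\int_ERw\de\mu=\int_Cw(x(0))\,\nu_x(E\cap U)\de\mu(x),\qquad E\sub K\mbox{ Borel},\]
defines an operator $R:L_1(\lambda)\to L_1(K,\mu)$. The function $R1$ vanishes off $U$ and $\int h\cdot R1\de\mu>0$. So $R1$ is strictly positive, or strictly negative, on a non-null Borel set $H\sub U$. By Lemma \ref{quotient}, the set $S=\{\delta\in A\sm\{0\}:U_\delta\sub H\}$ is stationary. For $\delta\in S$ the function $f_\delta$ vanishes on $C$, and
\begin{equation}\label{adjoint}
\int w\cdot R^*f_\delta\de\lambda=\int_Cw(x(0))\,\nu_x(f_\delta)\de\mu(x),\qquad w\in L_1(\lambda).
\end{equation}
Moreover $R^*f_\delta\ne0$, because $\int f_\delta\cdot R1\de\mu\ne0$.
\medskip

\noindent{\sc Claim.} For all $\delta\in A$ in a closed unbounded set, $\nu_x(f_\delta)=0$ for every $x\in C\cap r_\delta[\wh K]$.
\medskip

For each $\beta$ choose a countable dense subset $Q_\beta$ of $C\cap r_\beta[\wh K]$. The measures $\nu_x$, $x\in Q_\beta$, are concentrated on a single null set. So there is $c(\beta)<\omega_1$ such that they annihilate $f_\alpha$ for all $\alpha\in A$ above $c(\beta)$. As $C$ is a zero set, there is $\gamma$ with $r_\beta[C]\sub C$ for all $\beta\ge\gamma$. Let $\delta>\gamma$ be a limit ordinal closed under $c$. Each $x\in C\cap r_\delta[\wh K]$ is the limit of $r_\beta(x)$ as $\beta\to\delta$, so $\bigcup_{\beta<\delta}Q_\beta$ is dense in $C\cap r_\delta[\wh K]$. The claim follows by continuity.
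\medskip

Take $\delta\in S$ that satisfies the claim and is large enough for Lemma \ref{freeze}, and let $t$ be given by that lemma. If $x\in C$ and $x(0)=t$, then the coordinates of $x$ above $\delta$ vanish, and so does $x(\delta)$. Hence $\nu_x(f_\delta)=0$ by the claim. Therefore, for every $\eps>0$, the open set
\[J=[0,1]\sm\{x(0):x\in C,\ |\nu_x(f_\delta)|\ge\eps\}\]
contains $t$. By \eqref{adjoint}, $\|1_JR^*f_\delta\|_\infty\le\eps$. So $R^*f_\delta$ is not visible at $t$, a contradiction.
\end{proof}

\begin{theorem}\label{structure}
For every kernel $(\nu_x)_{x\in D}$ there are a closed null set $Z\sub K$ and countably many pairwise disjoint closed sets $D_n\sub D$, covering almost all of $D$, such that for $x\in D_n$ we have $x|A\notin Z$ and
\begin{equation}\label{form}
\nu_x=g(x)\delta_{x|A}+k_x\mu+\nu_x|Z.
\end{equation}
Here $x\mapsto g(x)\in\er$ and $x\mapsto k_x\in L_1(K,\mu)$ are norm continuous on each $D_n$. In particular, the set $\{\nu_x-g(x)\delta_{x|A}:x\in\bigcup_nD_n\}$ is small.
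\end{theorem}

\begin{proof}
Consider the signed measure $G\mapsto\int_D\nu_x(G_x)\de\mu(x)$ on the product of the Borel $\sigma$-algebras of $D$ and $K$, where $G_x$ denotes the section. Off a $\mu\otimes\mu$-null set $N$ in that product it has a density $k$ with respect to $\mu\otimes\mu$. The map $x\mapsto k_x=k(x,\cdot)$ is Bochner measurable. Put $\nu'_x=\nu_x-k_x\mu$. Almost all sections $N_x$ are null, so for each fixed $f\in C(K)$,
\begin{equation}\label{ae}
\nu'_x(f)=\nu_x(f1_{N_x})=\nu'_x(f1_{N_x})\quad\mbox{for almost all }x.
\end{equation}

By Lusin's theorem, almost all of $D$ is covered by countably many disjoint closed sets $D'$ on which $x\mapsto k_x$ is norm continuous. On such a set $\nu'$ is a kernel. For rational $r$, the set $\{x\in D':\|\nu'_x\|>r\}$ is Lindel\"of and is the union of the relatively open sets $\{x\in D':\nu'_x(f)>r\}$, $\|f\|\le1$. So one countable subset of the unit ball of $C(K)$ norms all the measures $\nu'_x$, $x\in D'$. Now \eqref{ae} gives $\|\nu'_x\|\le|\nu'_x|(N_x)$ almost everywhere, so almost every $\nu_x'$ is singular.

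Refine the sets $D'$ so that $\nu'_x$ is singular at all of their points, and apply Lemma \ref{core} to each. Let $Z$ be the closure of the union of the resulting null sets. By Lemma \ref{kunen}(a), $Z$ is null, and almost every $x\in D$ lies in the interior of some $D'$ and satisfies $x|A\notin Z$. For such $x$ we have \eqref{form} with the Borel function $g(x)=\nu'_x(K\sm Z)$. Another use of Lusin's theorem gives the sets $D_n$.

The last assertion holds because $M(Z)$ and the compact sets $\{k_x:x\in D_n\}$ are small.
\end{proof}

The following lemma is valid for every Kunen space.

\begin{lemma}\label{mult}
Let $g\in L_\infty(\mu)$. There is an operator $M_g$ on $C(K)$ such that $f\mapsto M_gf-gf$ has separable range. The map $f\mapsto gf$ itself has separable range only if $g=0$.
\end{lemma}

\begin{proof}
By Lusin's theorem and Lemma \ref{kunen}(a), we may take $g$ bounded and continuous on an open set $W$ of full measure. As $K\sm W$ is metrizable, restriction followed by extension gives an operator $Q$ on $C(K)$ of separable range with $Qf=f$ off $W$. Put
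\begin{equation}\label{mg}
M_gf=g\cdot(f-Qf)\mbox{ on }W,\qquad M_gf=0\mbox{ off }W.
\end{equation}
This function is continuous, and $M_gf-gf=-gQf$ in $L_\infty(\mu)$.

If $g\ne0$ then $|g|$ is bounded away from $0$ on a nonempty open set $U$. Multiplication by $g$ is then bounded below on $C_0(U)$, and this space is nonseparable since $U$ is not small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for (iii) and (iv)]
Part (i) and the statement about the type are in Lemmas \ref{kunen} and \ref{quotient}.

Let $T$ be an operator on $C(K)$. Apply Theorem \ref{structure}, with $B=A$ and $D=K$, to $\nu_x=T^*\delta_x$. The function $g(x)=\nu_x(\{x\})$ is bounded by $\|T\|$ and continuous on the open set $W=\bigcup_n\wn D_n$, which has full measure. Define $M_g$ by \eqref{mg}. Then $(T-M_g)^*\delta_x$ equals $\nu_x-g(x)\delta_x+g(x)Q^*\delta_x$ for $x\in W$, and equals $\nu_x$ on the small set $K\sm W$. These measures form a small set, so $T-M_g$ has separable range by Lemma \ref{range}. Hence so does $f\mapsto Tf-gf$.

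By Lemma \ref{mult}, $g$ is unique and $T\mapsto g$ is onto. This map is linear and contractive, and its kernel is as stated. It is multiplicative because
\[T_1T_2f-g_1g_2f=(T_1-g_1)T_2f+g_1(T_2f-g_2f).\]
This proves (ii).

To obtain the family, split every $S(\beta,\xi,\eta)$ into disjoint stationary sets indexed by the pairs $(\zeta,i)\in\omega_1\times2$. For $s\in2^{\omega_1}$ let $A_s$ be the union of $\{0\}$ and of all the pieces with indices of the form $(\zeta,s(\zeta))$. These sets are rich. If $A,A'$ are two distinct ones, then $A\sm A'$ meets every $S(\beta,\xi,\eta)$.

Let $T:C(K^A)\to C(K^{A'})$ be an operator. Apply Theorem \ref{structure} to the kernel $\nu_x=T^*\delta_{x|A'}$, $x\in\wh K$. Suppose that $E=\{x\in\bigcup_nD_n:g(x)\ne0\}$ is not null. By Lemma \ref{basic}(b), $E$ contains $\{x:x|\alpha\in F_\alpha\}$ for some $\alpha\in A\sm A'$. Take $z\in F_\alpha$ and consider the points $x=(z,0,0,\dots)$ and $x'=(z,1,0,\dots)$ of $E$. They differ only at $\alpha$, so $\nu_x=\nu_{x'}$. By \eqref{form}, the only atom of this measure outside $Z$ is both $x|A$ and $x'|A$, which is absurd. So $g=0$ almost everywhere. Since null sets are small, $\{\nu_x:x\in\wh K\}$ is small, and $T$ has separable range.
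\end{proof}

\begin{corollary}
Every continuous map $\psi:K\to K$ sends $\{x:\psi(x)\ne x\}$ into a closed metrizable set. The only continuous injection of $K$ into itself is the identity.
\end{corollary}

\begin{proof}
By Theorem \ref{structure} for $\nu_x=\delta_{\psi(x)}$, we have $\psi(x)\in Z\cup\{x\}$ off a small set. So the image in question is small, and Lemma \ref{kunen}(b) applies. If $\psi$ is injective then the open set $\{x:\psi(x)\ne x\}$ is itself small, hence empty.
\end{proof}

\section{On the isomorphic type of $C(K)$}\label{sec:iso}

We still write $K=K^A$ for a rich set $A$. An open subset of $K$ is dense exactly when its complement is metrizable, so the following result includes Theorem \ref{main}(iii).

\begin{theorem}\label{BS}
For a compact space $L$ the following are equivalent:
\begin{enumerate}[(a)]
\item $C(L)$ is isomorphic to a complemented subspace of $C(K)$;
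\item $C(L)$ is isomorphic both to a subspace and to a quotient of $C(K)$;
\item there is a closed metrizable $Y\sub L$ such that $L\sm Y$ is homeomorphic to an open set $W\sub K$.
\end{enumerate}
Moreover, $C(L)\simeq C(K)$ if and only if (c) holds with $W$ dense in $K$.
\end{theorem}

\begin{proof}
A nonempty open set $V\sub K$ contains some $U_\alpha$, and so contains an arc. Hence $C[0,1]$ is isomorphic to a complemented subspace of $C_0(V)$. By Miljutin's theorem, $C_0(V)\oplus C(Y)\simeq C_0(V)$ for every metrizable compactum $Y$.

Assume (c). By \eqref{split}, $C(L)\simeq C_0(W)\oplus C(Y)$ and
\[C(K)\simeq C(K)\oplus C(Y)\simeq C_0(W)\oplus C_0(K\sm\ol W)\oplus C(\ol W\sm W)\oplus C(Y).\]
This gives (a). If $W$ is dense then $C(L)\simeq C_0(W)\simeq C(K)$. Clearly (a) implies (b).

Assume (b). Let $S:C(K)\to C(L)$ be a surjective operator, chosen to be an isomorphism if $C(L)\simeq C(K)$. Put $\sigma_y=S^*\delta_y$. Then $y\mapsto\sigma_y$ is a homeomorphic embedding of $L$ into $M(K)$. By Lemma \ref{cover}, $L$ is perfectly normal and we can write
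\[L=L_0\cup\bigcup_n\vf_n[D_n],\]
where $L_0$ is small, the sets $D_n\sub K$ are closed, and the maps $\vf_n$ are continuous. At the cost of enlarging $L_0$, we can always replace each $D_n$ by countably many closed subsets covering almost all of it.

Apply Theorem \ref{structure} to the kernels $x\mapsto\sigma_{\vf_n(x)}$. After such a replacement we get a single closed null set $Z$, disjoint from all $D_n$, with
\begin{equation}\label{sigma}
\sigma_{\vf_n(x)}=g_n(x)\delta_x+k_{n,x}\mu+\sigma_{\vf_n(x)}|Z,\qquad x\in D_n,
\end{equation}
where $g_n$ and $x\mapsto k_{n,x}$ are continuous. The image of $\{g_n=0\}$ under $\vf_n$ is small, since the corresponding measures $\sigma_y$ form a small set. So we may assume that no $g_n$ takes the value $0$. Then $x$ is the only atom of $\sigma_{\vf_n(x)}$ outside $Z$, whence
\begin{equation}\label{inj}
\vf_n(x)=\vf_m(x')\quad\mbox{implies}\quad x=x'.
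\end{equation}

\noindent{\sc Claim 1.} $\vf_n=\vf_m$ almost everywhere on $D_n\cap D_m$.
\medskip

Otherwise the two maps differ at every point of a closed non-null set $D$. By \eqref{inj} they embed $D$ onto disjoint closed subsets of $L$. By Tietze's theorem and the surjectivity of $S$, the operator
\[f\mapsto(Sf\circ\vf_n)/g_n-(Sf\circ\vf_m)/g_m\]
maps $C(K)$ onto $C(D)$. In the measures representing this operator the Dirac terms of \eqref{sigma} cancel, so its range is separable by Lemma \ref{range}. Thus $D$ is metrizable, hence null, a contradiction.
\medskip

By Claim 1 we may assume that the sets $D_n$ are pairwise disjoint. Then $\vf=\bigcup_n\vf_n$ is an injective map. Put $P_n=\vf[D_n]$.
\medskip

\noindent{\sc Claim 2.} The closed set $Z_n=\{x\in D_n:\vf(x)\in\ol{L\sm P_n}\}$ is null.
\medskip

Otherwise $Z_n$ contains a nonempty open set $U\sub K$. By the vector-valued Tietze theorem there is a norm continuous map $y\mapsto l_y$ from $L$ to $L_1(\mu)$ with $l_{\vf(x)}=k_{n,x}$ for $x\in D_n$. Define an operator $E:C_0(U)\to C(L)$ by
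\[Ef(y)=\sigma_y(f/g_n)-\int(f/g_n)\,l_y\de\mu,\]
where $f/g_n$ is taken to be $0$ off $U$. By \eqref{sigma}, $Ef(\vf(x))=f(x)$ for $x\in D_n$.

If $m\ne n$ and $x\in D_m$, then $\sigma_{\vf(x)}$ agrees with $k_{m,x}\mu$ on $U$. As $L_0$ is small too, the set $\{E^*\delta_y:y\in L\sm P_n\}$ is small. Take $h\in C(L)$ with $h^{-1}(0)=P_n$, and let $\Sigma_j$ be a countable dense subset of
\[\{E^*\delta_y:0<|h(y)|<2^{-j}\}.\]
Since $U\sub Z_n$, the closure of $\Sigma_j$ contains $E^*\delta_{\vf(x)}=\delta_x$ for every $x\in U$. On the other hand, for any $f\in C_0(U)$ the continuous function $E(f^2)-(Ef)^2$ vanishes on $P_n$. By compactness,
\[\lim_j\ \sup_{\sigma\in\Sigma_j}|\sigma(f^2)-\sigma(f)^2|=0.\]
This contradicts Lemma \ref{square} and proves the claim.
\medskip

Put $W_n=(\wn D_n)\sm Z_n$ and $W=\bigcup_nW_n$. The set $\vf[W_n]$ is relatively open in $P_n$ and lies in the interior of $P_n$, so it is open in $L$. Hence $\vf$ maps $W$ homeomorphically onto an open subset of $L$. The complement $Y$ of that subset is compact and lies in $L_0\cup\bigcup_n\vf[D_n\sm W_n]$. By Claim 2 and Lemma \ref{kunen}, $Y$ is small, hence metrizable. This proves (c).

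Finally, suppose that $W$ is not dense. Then $Z\cup\bigcup_nD_n$ does not have full measure, so it misses a nonempty open set $U$. By \eqref{sigma}, the restrictions $\sigma_y|U$, $y\in L$, form a small set. So $S$ maps the nonseparable space $C_0(U)$ into a separable one, and $S$ is not an isomorphism.
\end{proof}

It remains to prove Theorem \ref{main}(iv). For this we combine Lemma \ref{cover} with the argument of \cite[Theorem 3.4]{Pl20}.

\begin{proposition}\label{zero}
Let $K'$ be one of the spaces $K^A$, or a space constructed in \cite[Section 3]{Pl20} for either Maharam type. If $L$ is a zero-dimensional compactum and $C(L)$ embeds isomorphically into $C(K')$, then $L$ is metrizable.
\end{proposition}

\begin{proof}
Since $C(K^A)$ embeds into $C(\wh K)$, we may replace $K^A$ by $\wh K$. In all cases $K'$ is then a perfectly normal limit of metrizable compacta $K_\alpha$, $\alpha<\omega_1$. Successor steps only attach intervals, and inverse limits of continua are continua. So the projections $\pi_\alpha:K'\to K_\alpha$ have connected fibres.

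Let $D\sub K'$ be closed and let $\vf:D\to L$ be continuous. Being a zero set, $D$ is a union of fibres of some $\pi_\alpha$, and $\vf$ is constant on each of them. Hence $\vf[D]$ is a continuous image of the metrizable compactum $\pi_\alpha[D]$. By Lemma \ref{cover}, $L$ is small, and so it is metrizable.
\end{proof}

This completes the proof of Theorem \ref{main}, and answers the question at the end of \cite{Pl20}. Proposition \ref{necessary} shows that Kunen spaces are not available without our set-theoretic assumption. Property (iii), however, makes no reference to a measure, and we do not know whether ZFC alone provides a nonmetrizable Corson compactum having it.

\end{document}
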